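# A short proof of Bice's representation theorem for structured semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice proved that a structured semigroup $(S,N,Z)$ with $Z$ symmetric has a universal representation by sections of its coset bundle. We give a short, self-contained proof. One computation shows that every coset is the set of elements carrying one point to another in an action of $S$ by partial bijections. The algebra of cosets is then inherited from these actions. The proof also shows that a universal representation exists without the symmetry hypothesis.

## 1. Introduction

**Previous results.** The main theorem of Bice [1, Theorem 10.2] is a semigroup analogue of the Kumjian–Renault representation of Cartan pairs [7, 9]. Its proof occupies Sections 4–10 of [1] and passes through about thirty intermediate statements. These develop a calculus of domination, duals, atlases and local units, from which the coset groupoid is built before any representation is considered. I know of no other proof. The later paper [2] quotes the coset groupoid from [1], and [3, 4] treat ultrafilters in more special semigroups.

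**What is new.** We reverse the order of the argument. Each arrow of a groupoid on which $S$ is represented determines a coset. For cosets *realised* in this way, the groupoid laws are inherited from the representing groupoid. The key step is therefore to show that every coset is realised, and we do this directly in Section 3.

The proof uses no atlases and no calculus of duals of general subsets. It does not even use that domination is transitive or multiplicative. Symmetry is used once, in the realisation step, so we also obtain a universal representation of *every* structured semigroup.

**Credit.** The action in Section 3 is the classical one attached to a strong subset in the sense of Dubreil [6]; see also [5]. For inverse semigroups, the link between cosets and transitive actions is due to Schein [10]; see also [8]. Lemma 1, the topological part of Proposition 5 and the formulas for the universal morphism follow [1]. Everything used is proved below.

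## 2. Definitions and statement

The definitions are those of [1].

### Structured semigroups

Let $Z\subseteq N$ be subsemigroups of a semigroup $S$, with $zn=nz$ for all $z\in Z$ and $n\in N$. Call $(a,a')$ a *pair* if $aa',a'a\in Z$. The triple $(S,N,Z)$ is a *structured semigroup* if every pair satisfies

- **(B)** $aZa'\subseteq Z$;
- **(T)** if $n\in N$ and $aa'n=n$, then $a'na\in N$.

We fix such a triple. We call $Z$ *symmetric* if $ab\in Z$ implies $baba\in Z$. These conditions are invariant under reversing the multiplication, and "dually" refers to this reversal.

Write $c<_s a$ if
$$(a,s)\text{ is a pair},\qquad cs,\,sc\in N,\qquad csa=c=asc.$$
Write $c<a$ if this holds for some $s$. For $A\subseteq S$ put
$$A^<=\{a:\ c<a\text{ for some }c\in A\},\qquad A^*=\{s:\ c<_sa\text{ for some }c\in A,\ a\in S\}.$$
A *coset* is a non-empty set $C\subseteq S$ with $CC^*C\subseteq C=C^<$.

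When $a$ is taken from a coset $C$, we write $a'$ for an element such that $c<_{a'}a$ for some $c\in C$. Thus $a'\in C^*$ and $(a,a')$ is a pair.

### Representations

A topological groupoid $G$, with source $\mathsf s$ and range $\mathsf r$, is *étale* if $\mathsf s:G\to G$ is open. A *slice* is a subset on which $\mathsf s$ and $\mathsf r$ are injective. An *étale representation* is a homomorphism $\theta$ from $S$ to the open slices of an étale groupoid $G$ such that:

- the sets $\theta(a)$ cover $G$;
- $\theta(n)$ consists of units for each $n\in N$;
- (*local roundness*) each $g\in\theta(a)$ lies in $\theta(b)$ for some $b<a$.

A *groupoid bundle* is an open continuous functor $\pi:F\to G$, injective on units, from a topological groupoid to an étale groupoid. It is *étale* if it is also locally injective. A *slice-section* is a continuous section of $\pi$ defined on an open slice. Slice-sections multiply by $(\alpha\beta)(gh)=\alpha(g)\beta(h)$. A *bundle representation* is a homomorphism $a\mapsto\hat a$ from $S$ to the slice-sections such that $a\mapsto\operatorname{dom}\hat a$ is an étale representation.

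A *Pierce morphism* from a bundle $\rho:F_1\to G_1$ to a bundle $\pi:F\to G$ consists of:

- an *étale morphism* $\phi:G\to G_1$, that is, a continuous functor mapping $\mathsf s^{-1}(x)$ bijectively onto $\mathsf s^{-1}(\phi(x))$ for every unit $x$;
- a continuous functor $\tau:\{(e,g)\in F_1\times G:\rho(e)=\phi(g)\}\to F$ with $\pi(\tau(e,g))=g$.

A bundle representation $a\mapsto\tilde a$ on $\rho$ is *universal* if, for every bundle representation $a\mapsto\hat a$ on any $\pi$, there is a unique Pierce morphism such that, for all $a\in S$,
$$\operatorname{dom}\hat a=\phi^{-1}[\operatorname{dom}\tilde a],\qquad \hat a(g)=\tau(\tilde a(\phi(g)),g).\tag{1}$$
Allowing partially defined $\phi$ changes nothing, since the first equation forces $\phi$ to be total.

### The coset bundle

Let $\mathcal C$ be the set of cosets, with the topology generated by the sets $\mathcal C_a=\{C:a\in C\}$. Put
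$$\mathsf s(C)=(C^*C)^<,\qquad \mathsf r(C)=(CC^*)^<,\qquad C^{-1}=C^*,$$
and put $B\cdot C=(BC)^<$ when $\mathsf s(B)=\mathsf r(C)$.

For $a,b\in C$, write $a\sim_Cb$ if $sat=sbt$ for some $s,t\in C^*$. Let $[a,C]=(\{b\in C:b\sim_Ca\},C)$, and let $\widetilde{\mathcal C}$ be the set of all these elements. Define
$$[a,A][b,B]=[ab,A\cdot B],\qquad \rho([a,C])=C,\qquad \tilde a(C)=[a,C]\quad(C\in\mathcal C_a).$$
The topology of $\widetilde{\mathcal C}$ is generated by the sets $\operatorname{im}\tilde a$ and $\rho^{-1}[\mathcal C_a]$.

**Main Theorem** (Bice). *If $Z$ is symmetric, these formulas define an étale bundle $\rho:\widetilde{\mathcal C}\to\mathcal C$, and $a\mapsto\tilde a$ is a universal bundle representation.*

Given an étale representation $\theta$ on $G$ and $g\in G$, put
$$C_g=\{a\in S:g\in\theta(a)\}.$$
Let $\mathcal R$ be the family of all subsets of $S$ that arise in this way, from any $\theta$. We prove the following stronger result.

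**Theorem A.**

1. *For every structured semigroup, $\mathcal R\subseteq\mathcal C$. Restricted to $\mathcal R$, the formulas above define an étale bundle and a universal bundle representation.*
2. *If $Z$ is symmetric, every coset belongs to $\mathcal R$.*

Part 2 is proved in Section 3, and part 1 in Sections 4–6.

Without symmetry, the restriction to $\mathcal R$ is necessary. Take the bicyclic monoid $S=N=\langle p,q\mid pq=1\rangle$ with $Z=\{1\}$. Its only coset is $\{1\}$, so $\mathcal C_p=\emptyset\ne\mathcal C_{pq}$. Bice shows that $\rho:\widetilde{\mathcal C}\to\mathcal C$ is nevertheless always an étale bundle [1, Theorem 9.2]. The appendix recovers this too, although neither theorem above needs it.

We start with three elementary facts.

**Lemma 1.**

(a) *If $(a,a')$ and $(b,b')$ are pairs, so is $(ab,b'a')$.*

(b) *If $(a,s)$ is a pair, $cs\in N$ and $csa=c$, then $c<_sa$.*

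(c) *If $c<_sa$ and $n\in N$, then $nc<_sa$ and $cn<_sa$.*

*Proof.* Part (a) follows from (B). In (b) we have $(as)(cs)=(cs)(as)=cs$. Multiplying on the right by $a$ gives $asc=c$, and (T) gives $sc=s(cs)a\in N$. Part (c) follows from (b) and its dual. ∎

## 3. Every coset comes from an action

In this section $Z$ is symmetric and $C$ is a fixed coset. Let $S^1$ be $S$ with a new identity adjoined. The only new pairs are $(1,z)$ and $(z,1)$ with $z\in Z$. Axioms (B) and (T), symmetry and Lemma 1(a) remain true in $S^1$.

**Lemma 2.** *Let $p,q,r\in S^1$.*

(a) **Shrinking.** *If $m\in S$ and $pmq\in C$, then $pbq\in C$ for some $b<m$.*

(b) **Deletion.** *If $m\in N$, $pmq\in C$ and $pq\ne1$, then $pq\in C$.*

(c) **Exchange.** *If $p,t\in S$ and $pq,pr,tq\in C$, then $tr\in C$.*

*Proof.* Given $w\in C$, take $c\in C$ with $c<_vw$, and put $s=vwv$. If $w=w_1w_2$ in $S^1$, then $w_1(w_2v)\in Z$, so symmetry gives
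$$w_2sw_1=(w_2vw_1)^2\in Z.\tag{2}$$
In particular $(w,s)$ is a pair. Since $cs=cv$, Lemma 1(b) gives $c<_sw$, so $s\in C^*$.

(a) Take $w=pmq$, and put
$$p'=mqs,\qquad m'=qsp,\qquad q'=spm.$$
By (2), $(p,p')$, $(m,m')$ and $(q,q')$ are pairs. Also $mm'=p'p$ and $pp'c=wsc=c$. Hence $k=p'(cs)p$ lies in $N$ by (T), and it satisfies $pk=csp$ and $p'pk=k$. For $b=km$ we get
$$pbq=csw=c\in C,\qquad bm'=kp'p=k\in N,\qquad bm'm=b.$$
Thus $b<_{m'}m$ by Lemma 1(b).

(b) Keep this notation. Now $b\in N$ and $p'pb=b$, so $pbp'\in N$ by (T). Therefore
$$c\,q'p'=cspm\,p'=pbp'\in N,\qquad c\,q'p'\,pq=pb\,p'p\,q=pbq=c.$$
By Lemma 1(a) and (b), $c<_{q'p'}pq$. Hence $pq\in C$.

(c) Take $w=pq$. Then $t(qsp)r=(tq)s(pr)\in CC^*C\subseteq C$. By (2) we have $qsp\in Z$, so (b) deletes this factor. ∎

**Proposition 3.** *$C=C_g$ for some étale representation on a discrete groupoid $X\times X$.*

*Proof.* For $q\in S^1$ put $\langle q\rangle=\{p\in S:pq\in C\}$. Let $X$ be the set of non-empty sets of this form. Exchange says that *two members of $X$ which meet are equal*. Give $X\times X$ the product $(x,y)(y,z)=(x,z)$, and put
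$$\theta(a)=\{(\langle aq\rangle,\langle q\rangle):q\in S^1,\ \langle aq\rangle\neq\emptyset\}.$$

We have $p\in\langle aq\rangle$ if and only if $pa\in\langle q\rangle$. So $\langle q\rangle\mapsto\langle aq\rangle$ is a well-defined partial map of $X$, and $\theta(ab)=\theta(a)\theta(b)$. This map is injective, because $p\in\langle aq\rangle=\langle ar\rangle$ implies $pa\in\langle q\rangle\cap\langle r\rangle$. Hence $\theta(a)$ is a slice.

Each remaining condition follows by exhibiting a common element of two members of $X$.

- *Covering.* Let $p\in\langle q\rangle$, $t\in\langle r\rangle$ and $s\in C^*$. For $a=rsp$ we have $taq=(tr)s(pq)\in C$. So $\langle aq\rangle=\langle r\rangle$.
- *Units.* If $n\in N$ and $p\in\langle nq\rangle$, then $p\in\langle q\rangle$ by deletion. So $\langle nq\rangle=\langle q\rangle$.
- *Local roundness.* If $p\in\langle aq\rangle$, then $p\in\langle bq\rangle$ for some $b<a$ by shrinking. So $\langle bq\rangle=\langle aq\rangle$.

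Finally, fix $d\in C$. The coset property and deletion give
$$a\in C\iff dd'a\in C\iff dd'\in\langle a\rangle\iff\langle a\rangle=\langle d\rangle,$$
where the last step uses $dd'\in\langle d\rangle$. Thus $C=C_g$ for $g=(\langle d\rangle,\langle1\rangle)$. ∎

This proves Theorem A(2). Symmetry is not used again.

## 4. The groupoid

The sets $C_g$ of an étale representation have four properties.

- **(M1)** $C_gC_h\subseteq C_{gh}$ whenever $gh$ is defined.
- **(M2)** $\emptyset\ne C_g=C_g^<$ and $C_g^*\subseteq C_{g^{-1}}$.
- **(M3)** If $C_g$ meets $N$, then $g$ is a unit.
- **(M4)** If $x$ is a unit, $(a,a')$ is a pair and $da'a=d\in C_x$, then $a\in C_g$ for some $g$ with source $x$.

Properties (M1) and (M3) are immediate, and (M4) follows from $x\in\theta(da')\theta(a)$.

For (M2), covering and local roundness give $\emptyset\neq C_g\subseteq C_g^<$. Suppose $c<_sa$ with $c\in C_g$. Since $c=csa$, we can write $g=g_1g_2g_3$ with $g_1\in\theta(c)$, $g_2\in\theta(s)$ and $g_3\in\theta(a)$. As $cs,sa\in N$, both $g_1g_2$ and $g_2g_3$ are units. So $g_3=g$ and $g_2=g^{-1}$, which means $a\in C_g$ and $s\in C_{g^{-1}}$.

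Sections 4 and 5 use nothing about representations except (M1)–(M4).

**Lemma 4.**

(a) *$C_g$ is a coset, and $C_g^*=C_{g^{-1}}$.*

(b) *If $gh$ is defined, $a\in C_g$ and $b\in C_h$, then*
$$C_{gh}=(C_gC_h)^<=(aC_h)^<=(C_gb)^<.$$
*In particular, $\mathsf s(C_g)=C_{\mathsf s(g)}$ and $\mathsf r(C_g)=C_{\mathsf r(g)}$.*

(c) *If $x$ is a unit of $G$ and $B\in\mathcal R$ satisfies $\mathsf s(B)=C_x$, then $B=C_g$ for some $g\in G$ with source $x$.*

*Proof.* (a) By (M1) and (M2), $C_g$ is a coset. Given $s\in C_{g^{-1}}$, take $t\in C_{g^{-1}}$ with $t<_bs$. Then $b\in C_g$, so $c=btb\in C_g$. Since $cs=bt\in N$ and $csb=c$, we get $c<_sb$. Thus $s\in C_g^*$.

(b) By (M1) and (M2), $(aC_h)^<\subseteq(C_gC_h)^<\subseteq C_{gh}$. Given $e\in C_{gh}$, take $d\in C_{gh}$ with $d<e$. Then $a'd\in C_h$, and $aa'd<e$ by Lemma 1(c). So $e\in(aC_h)^<$. The equality with $(C_gb)^<$ is dual.

(c) Take $a,c\in B$ with $c<_{a'}a$. Then $d=a'c$ lies in $\mathsf s(B)=C_x$ and satisfies $da'a=d$. By (M4), $a\in C_g$ for some $g$ with source $x$. Applying (b) in $G$ and in a groupoid realising $B$ gives
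$$C_g=(aC_x)^<=(a\,\mathsf s(B))^<=B.\qquad∎$$

**Proposition 5.** *$\mathcal R$ is an étale groupoid in which $BC\subseteq B\cdot C$. Each $\mathcal R_a=\mathcal R\cap\mathcal C_a$ is an open slice.*

*Proof.* Every composable string $B_1,\dots,B_k$ in $\mathcal R$ has the form $C_{g_1},\dots,C_{g_k}$ for a composable string in a single groupoid $G$. To see this, realise $B_k$ and work leftwards using Lemma 4(c). By Lemma 4, the map $g\mapsto C_g$ preserves sources, ranges, products and inverses. So $\mathcal R$ is closed under these operations and inherits every groupoid axiom. The inclusion $BC\subseteq B\cdot C$ is (M1).

If $a\in B\in\mathcal R$, then $B=(a\,\mathsf s(B))^<=(\mathsf r(B)\,a)^<$. Hence $\mathcal R_a$ is a slice.

The preimage of $\mathcal R_s$ under inversion is the union of the sets $\mathcal R_c$ with $c<_sa$ for some $a$. The preimage of $\mathcal R_a$ under multiplication is the composable part of $\bigcup_{bc<a}\mathcal R_b\times\mathcal R_c$. So both operations are continuous.

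To see that $\mathsf s$ is open, let $B\in O=\mathcal R_{a_1}\cap\dots\cap\mathcal R_{a_k}$. Choose $a,c,c_1,\dots,c_k\in B$ with $c<_{a'}a$ and $c_i<a_i$. Then
$$W=\mathcal R_{a'c}\cap\mathcal R_{a'c_1}\cap\dots\cap\mathcal R_{a'c_k}$$
is a neighbourhood of $\mathsf s(B)$. Let $C_x$ be any member of $W$. By (M3), $x$ is a unit. By (M4) with $d=a'c$, we have $a\in C_g$ for some $g$ with source $x$. Now $aa'c_i\in C_g$ and $aa'c_i<a_i$, so $C_g\in O$. Hence $W\subseteq\mathsf s[O]$. ∎

## 5. The bundle

**Lemma 6.** *For $a,b\in C\in\mathcal R$, the following are equivalent:*

(i) $a\sim_Cb$;

(ii) *$at=bt$ for some $t\in\mathsf s(C)$;*

(iii) *$ta=tb$ for some $t\in\mathsf r(C)$.*

*Proof.* By duality it suffices to compare (i) and (ii). If (ii) holds, then $a'$ and $ta'$ lie in $C^*$ and witness (i).

Conversely, let $sat=sbt$ with $s,t\in C^*$. Then $yaz=ybz$, where $y=s's\in Z\cap\mathsf r(C)$ and $z=tt'\in Z\cap\mathsf s(C)$. Put $u=a'ya\in Z$ and $v=uzb'\in C^*$. By (B), both
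$$av=aa'\,y\,(bzb')\qquad\text{and}\qquad bv=b(uz)b'$$
lie in $Z$, so they commute with $y$. Therefore
$$avy=yav=(yaz)ub'=(ybz)ub'=ybv=bvy.$$
Thus $vya\in\mathsf s(C)$ witnesses (ii). ∎

From now on, $\rho$ and the sections $\tilde a$ are restricted to lie over $\mathcal R$. Write $\widetilde{\mathcal R}=\rho^{-1}[\mathcal R]$.

**Proposition 7.** *$\rho:\widetilde{\mathcal R}\to\mathcal R$ is an étale bundle, and each $\tilde a$ is a slice-section.*

*Proof.* Suppose $a\sim_Cb\sim_Cc$. Lemma 6 gives $ya=yb$ and $bz=cz$ with $y\in\mathsf r(C)$ and $z\in\mathsf s(C)$. Then $a'y,za'\in C^*$ witness $a\sim_Cc$. So $\sim_C$ is an equivalence relation.

Suppose $a\sim_Aa_1$ and $b\sim_Bb_1$, with $A\cdot B$ defined. In $A\cdot B$ we have $ab\sim a_1b$ by (iii) and $a_1b\sim a_1b_1$ by (ii). So the product is well defined. It is associative because the products of $S$ and $\mathcal R$ are.

Let $a,c\in C$ with $c<_{a'}a$. The elements $e=a'a$ and $d=a'c$ of $\mathsf s(C)$ satisfy $ed=d=de$. Thus $(be)d=bd$ and $d(eb)=db$ for all $b$. By Lemma 6, $[a'a,\mathsf s(C)]$ is a two-sided identity at $\mathsf s(C)$. Dually, $[aa',\mathsf r(C)]$ is one at $\mathsf r(C)$. Hence $\widetilde{\mathcal R}$ is a groupoid with $[a,C]^{-1}=[a',C^*]$, and $\rho$ is a functor that is bijective on units.

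The map $\rho$ is continuous by definition. Each $\tilde a$ is continuous, since
$$\tilde a^{-1}[\rho^{-1}[\mathcal R_b]]=\mathcal R_a\cap\mathcal R_b,\qquad \tilde a^{-1}[\operatorname{im}\tilde b]=\mathcal R_a\cap\mathcal R_b\cap\bigcup_{t:\ at=bt}\mathsf s^{-1}[\mathcal R_t].$$
So $\rho$ maps each open set $\operatorname{im}\tilde a$ homeomorphically onto the open set $\mathcal R_a$. In particular $\rho$ is open and locally injective.

On composable elements of $\operatorname{im}\tilde a\times\operatorname{im}\tilde b$, multiplication is $(e,f)\mapsto\widetilde{ab}(\rho(e)\cdot\rho(f))$. On $\operatorname{im}\tilde a\cap\rho^{-1}[\mathcal R_c]$, where $c<_sa$, inversion is $e\mapsto\tilde s(\rho(e)^*)$. These open sets cover the respective domains, so both operations are continuous. ∎

## 6. Universality

**The map $a\mapsto\tilde a$ is a bundle representation.** Proposition 5 gives $\mathcal R_a\cdot\mathcal R_b\subseteq\mathcal R_{ab}$. Conversely, if $ab\in C_g$, then $g=hk$ with $h\in\theta(a)$ and $k\in\theta(b)$. So $C_g=C_h\cdot C_k\in\mathcal R_a\cdot\mathcal R_b$.

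The sets $\mathcal R_a$ cover $\mathcal R$ and are locally round by (M2). For $n\in N$, the set $\mathcal R_n$ consists of units by (M3). Thus $a\mapsto\mathcal R_a$ is an étale representation, and $\widetilde{ab}=\tilde a\tilde b$ by the definition of the product.

**It is universal.** Let $a\mapsto\hat a$ be a bundle representation on $\pi:F\to G$, and put $\theta(a)=\operatorname{dom}\hat a$. The equations (1) say exactly that
$$\phi(g)=C_g,\qquad \tau([a,C_g],g)=\hat a(g).$$
This proves uniqueness. It remains to check that these formulas define a Pierce morphism.

The map $\phi$ is continuous because $\phi^{-1}[\mathcal R_a]=\theta(a)$. By Lemma 4, it is a functor mapping each $\mathsf s^{-1}(x)$ onto $\mathsf s^{-1}(C_x)$. It is injective on $\mathsf s^{-1}(x)$, since $C_g=C_h$ puts $g$ and $h$ in a common slice $\theta(a)$.

If $a\sim_{C_g}b$, Lemma 6 gives $at=bt$ for some $t\in C_x$, where $x=\mathsf s(g)$. Then $\hat a(g)\hat t(x)=\hat b(g)\hat t(x)$, and cancelling in $F$ shows that $\tau$ is well defined. It is a functor because $\widehat{ab}(gh)=\hat a(g)\hat b(h)$, and it satisfies $\pi(\tau(e,g))=g$. It is continuous because it equals $(e,g)\mapsto\hat a(g)$ on the open set where $e\in\operatorname{im}\tilde a$.

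This proves Theorem A(1), and with it the Main Theorem. ∎

The argument for $\phi$ applies to any étale representation $\theta$. So it also proves that $a\mapsto\mathcal C_a$ is the universal étale representation when $Z$ is symmetric [1, Theorem 7.11].

## Appendix. The full coset bundle without symmetry

Nothing above depends on this appendix.

Call a groupoid with sets $C_g\subseteq S$ satisfying (M1)–(M4) a *model*. Sections 4 and 5 apply verbatim with $\mathcal R$ replaced by the family of all sets occurring in models. The next proposition therefore shows that $\rho:\widetilde{\mathcal C}\to\mathcal C$ is an étale bundle for every structured semigroup.

**Proposition 8.** *Every coset $C$ occurs in a model.*

*Proof.* The commutative semigroup $E=\{u\in Z:Cu\subseteq C\}$ contains $d'd$ for each $d\in C$. Write $p\equiv q$ if $pu=qu$ for some $u\in E$. Then $S$ acts on $S/{\equiv}$ by left multiplication. Let $K$ be the image of $C$. Below, "fixes" means "fixes pointwise".

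**Step 1.** *If $z\in Z$ and $zc=c$ for some $c\in C$, then $z$ fixes $K$.* For $d\in C$, the element $u=d'cc'd$ lies in $E$, and $zdu=dd'\,zc\,c'd=du$. In particular, $dd'$ fixes $K$ for every $d\in C$.

**Step 2: the groupoid.** For subsets $L,M$ of $S/{\equiv}$, write $a:L\to M$ if some pair $(a,a^\circ)$ induces mutually inverse bijections $L\to M$ and $M\to L$. Such arrows can be inverted and, by Lemma 1(a), composed. If $(a,a^\circ)$ is a pair and $a^\circ a$ fixes $L$, then $a:L\to aL$.

Let $X$ consist of all $L$ admitting an arrow $K\to L$. It contains $K$ by Step 1. On the groupoid $X\times X$, let $C_{(M,L)}$ be the set of arrows $L\to M$. These sets are non-empty and satisfy (M1).

For (M4), let $d:L\to L$ and $da'a=d$. Then $e=d^\circ d$ fixes $L$, and $a'ae=ea'a=e$. So $a'a$ fixes $L$, and $a:L\to aL$.

**Step 3.** *If $z\in Z$ fixes $L\in X$, then $zw=w$ for some $w\in Z$ fixing $L$.* Take $p:K\to L$ and $c\in C$. Replacing $c$ by a suitable $cu$ with $u\in E$, we have $zpc=pc$. Put $w=pcc'p^\circ$.

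**Step 4: (M3).** Let $n\in N$ and $n:L\to M$. We show that $M=L$.

First suppose $L=K$, and put $z=nn^\circ$. For $k\in K$ we have $zk=z\,n^\circ nk=n^\circ z\,nk=k$. Given $d\in C$, take $c\in C$ with $c<_{d'}d$. Replacing $c$ by a suitable $cu$, we may assume $zc=c$. Then $c<_{d'n}n^\circ d$ by Lemma 1. Hence $n^\circ d\in C$, and
$$nd\equiv ndd'd=d(d'n)d\in CC^*C\subseteq C.$$
So $K=nn^\circ K\subseteq nK\subseteq K$, and $M=nK=K$.

In general, take $p:K\to L$. Step 3 gives $w\in Z$ fixing $L$ with $pp^\circ w=w$. Since $pp^\circ$ commutes with $n$, it fixes $M=nL$. Thus $p^\circ nwp:K\to p^\circ M$, and this element lies in $N$ by (T). By the first case $p^\circ M=K$, so $M=pK=L$.

**Step 5: (M2).** Given $a:L\to M$, apply Step 3 to $z=a^\circ a$. Then $aw:L\to M$ and $aw<_{a^\circ}a$.

Conversely, let $c:L\to M$ and $c<_sa$. Then $as$ fixes $M=cL$, so $s:M\to sM$ with inverse $a$. Step 4, applied to $sc:L\to sM$, gives $sM=L$. So $s:M\to L$ and $a:L\to M$.

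**Step 6: $C$ occurs.** Fix $d\in C$. By Step 1, $d\in C_g$ for $g=(K,d'K)$. Lemma 4(b) gives $C_g=(Hd)^<$, where $H=C_{(K,K)}$. For $t\in H$ we have $tdu\in C$ for some $u\in E$. So $C_g\subseteq C$ by Lemma 1(c).

Conversely, let $b\in C$ and take $a\in C$ with $a<b$. Then $ad'd<b$, so it suffices to show that $ad'\in H$. Both members of the pair $(ad',da')$ map $K$ into $K$. Take $c,e\in C$ with $c<_{a'}a$ and $e<_{d'}d$. Then
$$(ad'da')\,cd'e=a\,(a'c)(d'd)\,d'e=cd'e\in C.$$
By Step 1, $ad'da'$ fixes $K$. Interchanging $a$ and $d$, so does $da'ad'$. Hence $ad'\in H$. ∎
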